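\documentclass[11pt,a4paper,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\eps{\varepsilon}
\def\pa{\partial}
\DeclareMathOperator{\RE}{Re}

\begin{document}
\title{A short proof of nonlinear instability for inhomogeneous\\ steady states of the HMF model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lemou, Luz and M\'ehats proved that a class of smooth inhomogeneous steady states of the Hamiltonian Mean Field (HMF) model are nonlinearly unstable when an explicit number $\kappa_0$ exceeds $1$. We give a short proof of their theorem, which rests on one weighted $L^2$ estimate for a scalar Volterra equation. The unstable initial datum is a multiple of the steady state. The proof needs only one derivative of the profile and no condition on its support.
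\end{abstract}

\section{Introduction}

This note concerns the instability of spatially inhomogeneous equilibria of the Hamiltonian Mean Field (HMF) model, the Vlasov equation for particles on a circle that attract one another through a cosine potential. The stability of such an equilibrium is tied to a number $\kappa_0$, recalled below. The condition $\kappa_0<1$ appears as a linear stability criterion in \cite{Og}, and it gives nonlinear stability for a class of decreasing profiles \cite{LLM1}. The linearized dynamics has been analyzed in \cite{BOY,FHR,BGHP}, and the nonlinear dynamics near stable states over long times in \cite{FRS}.

In \cite{LLM2}, Lemou, Luz and M\'ehats showed that $\kappa_0>1$ implies linear instability and, under further assumptions, nonlinear instability. To our knowledge theirs is the only earlier proof of the nonlinear statement. It bounds all derivatives of the pendulum flow inside the separatrix, and uses a spectral perturbation theorem to obtain an eigenvalue of maximal real part and semigroup estimates in $W^{k,1}$. It then builds a high-order approximate solution by Grenier's method \cite{Gr}, truncating the eigenfunction to keep the initial datum nonnegative. The proof given here uses none of these steps. Once a root of the dispersion relation is known, its main tools are Gronwall's lemma and Plancherel's identity.

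\medskip
Let $\TT=\RR/2\pi\mathbb Z$ and $z=(\theta,v)$. Integrals in $dz$ and $L^1$ norms are taken over $\TT\times\RR$, and a function $h$ is called even if $h(-z)=h(z)$. The HMF equation is
\begin{equation}\label{hmf}
\pa_tf+v\pa_\theta f-\pa_\theta\phi_f\,\pa_vf=0,\qquad t\geq0,
\end{equation}
where the potential $\phi_f$ and the magnetization $M_f$ are
$$\phi_f(\theta)=-M_f\cdot(\cos\theta,\sin\theta),\qquad M_f=\int f(z)\,(\cos\theta,\sin\theta)\,dz.$$
We consider steady states
\begin{equation}\label{steady}
f_0=F(e_0)\in L^1,\qquad e_0(z)=\frac{v^2}{2}-m_0\cos\theta,\qquad m_0=\int f_0\cos\theta\,dz>0,
\end{equation}
with $F\in\mathcal C^1(\RR)$ and $F\geq0$. When $F'(e_0)\in L^1$, set
\begin{equation}\label{kappa}
\kappa_0=-\int F'(e_0)\big(\cos\theta-c(e_0)\big)^2dz,\qquad
c(e)=\frac{\int_{\mathcal D_e}\cos\theta\,(e+m_0\cos\theta)^{-1/2}d\theta}{\int_{\mathcal D_e}(e+m_0\cos\theta)^{-1/2}d\theta},
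\end{equation}
where $\mathcal D_e=\{\theta\in\TT:\ e+m_0\cos\theta>0\}$. The function $c(e_0)$ is defined outside the null set $\{e_0=\pm m_0\}$, and $|c|\leq 1$. The linearization of \eqref{hmf} at $f_0$ is
\begin{equation}\label{lin}
\pa_th=Lh,\qquad Lh=-v\pa_\theta h+m_0\sin\theta\,\pa_vh+\pa_\theta\phi_h\,\pa_vf_0.
\end{equation}
We prove both theorems of \cite{LLM2}, the second under weaker assumptions.

\begin{theorem}[Linear instability]\label{thm1}
Let $f_0$ be a steady state \eqref{steady} with $F'(e_0)\in L^1$ and $\kappa_0>1$. Then \eqref{lin} has a weak solution $e^{\lambda t}h$ with $\lambda>0$ and $h\in L^1\setminus\{0\}$.
\end{theorem}

\begin{theorem}[Nonlinear instability]\label{thm2}
Let $f_0$ be a steady state \eqref{steady} with $\pa_vf_0\in L^1$ and $\kappa_0>1$. There are constants $\delta_0,C>0$ such that, for every $\eps\in(0,1]$, equation \eqref{hmf} has a global nonnegative $\mathcal C^1$ solution with $f(0)=(1+\eps)f_0$ and
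$$\|f(t)-f_0\|_{L^1}\geq|M_{f(t)}-M_{f_0}|\geq\delta_0\qquad\text{for some } t\leq C(1+|\log\eps|).$$
In particular, for every $\delta>0$, the choice $\eps=\min(1,\delta/\|f_0\|_{L^1})$ gives a nonnegative solution with $\|f(0)-f_0\|_{L^1}\leq\delta$ and $\|f(t_\delta)-f_0\|_{L^1}\geq\delta_0$, where $t_\delta=O(|\log\delta|)$ as $\delta\to0$.
\end{theorem}

\begin{remark}\label{rem}
Since $\pa_vf_0=vF'(e_0)$ and $F'(e_0)$ is bounded on $\{|v|\leq1\}$, the assumptions of Theorem \ref{thm2} imply those of Theorem \ref{thm1}. In \cite[Theorem 1.2]{LLM2}, the profile $F$ is $\mathcal C^\infty$, positive on $(-\infty,e_*)$ and zero on $[e_*,\infty)$ for some $e_*<m_0$, and satisfies $|F'(e)|\leq C|e_*-e|^{-\alpha}F(e)$ near $e_*$. Then $f_0$ is smooth and compactly supported, so Theorem \ref{thm2} contains that result. Profiles with $\kappa_0>1$ are constructed in \cite[Appendix]{LLM2}.
\end{remark}

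The idea is as follows. The perturbation $a(t)$ of the magnetization solves an exact Volterra equation, whose kernel is bounded and is close to the linearized kernel as long as $a$ is small. Moreover, $a$ is bounded for all time by conservation of mass. Its Laplace transform therefore exists on the whole right half-plane, and we may estimate it on a vertical line to the \emph{left} of an unstable root. This is why no upper bound on the growth of the linearized flow is needed.

Several ingredients come from earlier work. The proof of Theorem \ref{thm1} is a condensed form of the one in \cite{LLM2}, which follows Lin \cite{Lin1} and Guo and Lin \cite{GL}; we claim no novelty for it. The linearized Volterra kernel is that of \cite{FHR}, and estimating Volterra equations through a lower bound on the dispersion function is standard in Landau damping \cite{MV}. Estimates along the perturbed trajectories were used to prove instability of plane flows in \cite{BGS,Lin2}, and Lin \cite{Lin3} proved instability of BGK waves in a norm of the field. The principle that a gap in the unstable spectrum can replace a maximal eigenvalue is classical; see \cite{FSV} and the discussion in \cite{GTZ}. Our contribution is the way these ingredients are combined in Lemmas \ref{lemlow} and \ref{lemup}.

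Theorem \ref{thm1} is proved in Section \ref{sec2} and Theorem \ref{thm2} in Section \ref{sec3}. The Appendix recalls the construction of solutions to \eqref{hmf}.

\section{A growing mode: proof of Theorem \ref{thm1}}\label{sec2}

Let $Z(t,z)=(\Theta(t,z),V(t,z))$ be the flow of the pendulum $\dot\Theta=V$, $\dot V=-m_0\sin\Theta$. It preserves $e_0$ and $dz$, and commutes with $z\mapsto-z$. Put
$$q=\sin\theta\,\pa_vf_0=F'(e_0)\,v\sin\theta,$$
an even function which is bounded on each orbit. For $\lambda>0$, define
\begin{equation}\label{defG}
h_\lambda(z)=\int_0^\infty e^{-\lambda t}q(Z(-t,z))\,dt,\qquad G(\lambda)=1-\int h_\lambda\cos\theta\,dz.
\end{equation}
Since $q(Z(-t,z))=F'(e_0(z))\frac{d}{dt}\cos\Theta(-t,z)$, integration by parts gives
\begin{equation}\label{hl}
h_\lambda=F'(e_0)(c_\lambda-\cos\theta),\qquad c_\lambda(z)=\int_0^\infty\lambda e^{-\lambda t}\cos\Theta(-t,z)\,dt.
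\end{equation}
Hence $|h_\lambda|\leq2|F'(e_0)|\in L^1$, and $G$ is well defined.

\begin{lemma}\label{lemG}
The function $G$ is continuous on $(0,\infty)$, with $G(0^+)=1-\kappa_0$ and $G(+\infty)=1$.
\end{lemma}

\begin{lemma}\label{lemmode}
If $G(\lambda)=0$, then $h_\lambda\neq0$ and $Lh_\lambda=\lambda h_\lambda$ in the sense of distributions.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm1}]
As $\kappa_0>1$, Lemma \ref{lemG} provides a zero $\lambda>0$ of $G$. Apply Lemma \ref{lemmode}.
\end{proof}

\subsection{The limits of $G$: proof of Lemma \ref{lemG}}

Writing $c_\lambda(z)=\int_0^\infty e^{-s}\cos\Theta(-s/\lambda,z)\,ds$, we see that $c_\lambda(z)$ is continuous in $\lambda$ and tends to $\cos\theta$ as $\lambda\to\infty$. By \eqref{hl} and dominated convergence, $G$ is continuous and $G(+\infty)=1$.

If $e_0(z)\neq\pm m_0$, the orbit of $z$ in $\TT\times\RR$ is periodic. During one minimal period $P$, the angle sweeps $\mathcal D_{e_0}$ once (if $e_0>m_0$) or twice (if $e_0<m_0$), at speed $\sqrt{2(e_0+m_0\cos\Theta)}$. Thus, as $\lambda\to0$,
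$$c_\lambda(z)=\frac{\lambda}{1-e^{-\lambda P}}\int_0^Pe^{-\lambda t}\cos\Theta(-t,z)\,dt\ \longrightarrow\ \frac1P\int_0^P\cos\Theta(-t,z)\,dt=c(e_0(z)).$$
The invariance of $e_0$ and $dz$ gives $\int F'(e_0)\,c(e_0)(\cos\theta-c_\lambda)\,dz=0$, so that
$$G(\lambda)=1+\int F'(e_0)(\cos\theta-c_\lambda)\big(\cos\theta-c(e_0)\big)\,dz.$$
By dominated convergence, this tends to $1-\kappa_0$ as $\lambda\to0$.\qed

\subsection{The eigenfunction: proof of Lemma \ref{lemmode}}

The function $h_\lambda$ is even, so $G(\lambda)=0$ means $M_{h_\lambda}=(1,0)$. Hence $h_\lambda\neq0$ and $\pa_\theta\phi_{h_\lambda}\pa_vf_0=q$. By \eqref{defG},
$$h_\lambda(Z(s,z))=e^{-\lambda s}\Big(h_\lambda(z)+\int_0^se^{\lambda t}q(Z(t,z))\,dt\Big).$$
Integrate against a test function $\psi$, write the left side as $\int h_\lambda(z)\psi(Z(-s,z))\,dz$, and differentiate at $s=0$. The result is $(v\pa_\theta-m_0\sin\theta\,\pa_v)h_\lambda=q-\lambda h_\lambda$ in distributions, which is $Lh_\lambda=\lambda h_\lambda$.\qed

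\section{Escape of the magnetization: proof of Theorem \ref{thm2}}\label{sec3}

For functions on $[0,\infty)$ of at most polynomial growth, and for $\RE p>0$ and $\mu>0$, we write
$$\widehat u(p)=\int_0^\infty e^{-pt}u(t)\,dt,\qquad (w*u)(t)=\int_0^tw(t-s)u(s)\,ds,\qquad \|u\|_\mu=\|e^{-\mu t}u\|_{L^2(0,\infty)}.$$

We take the initial datum $f_0+\eps g$, with $0<\eps\leq1$ and $g\in L^1$ real and even. Theorem \ref{thm2} is the case $g=f_0$; another choice is made in Remark \ref{remext}. Introduce the bounded continuous functions
$$K(t)=\int q(z)\cos\Theta(t,z)\,dz,\qquad S(t)=\int g(z)\cos\Theta(t,z)\,dz.$$
Since now $q\in L^1$, Fubini's theorem and the invariance of $dz$ turn \eqref{defG} into $G=1-\widehat K$ on $(0,\infty)$. All we shall use is a number $\lambda$ such that
\begin{equation}\label{root}
\RE\lambda>0,\qquad \widehat K(\lambda)=1,\qquad \widehat S(\lambda)\neq0.
\end{equation}
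For $g=f_0$, the zero of $G$ given by Lemma \ref{lemG} satisfies \eqref{root}. Indeed $f_0$ is invariant under the flow, so $S\equiv m_0$ and $\widehat S(\lambda)=m_0/\lambda$.

For a bounded continuous real function $a$ on $[0,\infty)$, let $Z_a(t,s,z)=(\Theta_a,V_a)(t,s,z)$ be the value at time $t$ of the solution of
$$\dot\Theta=V,\qquad \dot V=-(m_0+a(t))\sin\Theta$$
which equals $z$ at time $s$. This flow preserves $dz$ and commutes with $z\mapsto-z$, and $Z_0(t,s,z)=Z(t-s,z)$. Let $b$ be another such function, with $|m_0+b|\leq A$. With angles lifted to $\RR$, the quantity $y=|\Theta_a-\Theta_b|+|V_a-V_b|$ satisfies $\dot y\leq(1+A)y+|a-b|$ almost everywhere. By Gronwall's lemma,
\begin{equation}\label{gron}
|\Theta_a(t,s,z)-\Theta_b(t,s,z)|\leq\int_s^te^{(1+A)(t-\tau)}|a(\tau)-b(\tau)|\,d\tau,\qquad 0\leq s\leq t.
\end{equation}

As recalled in the Appendix, \eqref{hmf} has a global even solution of the form
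\begin{equation}\label{sol}
f(t,z)=(f_0+\eps g)(Z_a(0,t,z)),\qquad M_{f(t)}=(m_0+a(t),0),
\end{equation}
with $a$ continuous. It is nonnegative and $\mathcal C^1$ when its initial datum is. From now on $a$ denotes this function. For all $t\geq0$,
\begin{equation}\label{bound}
|a(t)|=\Big|\int(f(t)-f_0)\cos\theta\,dz\Big|\leq\|f(t)-f_0\|_{L^1}\leq2\|f_0\|_{L^1}+\|g\|_{L^1}.
\end{equation}
The linearized dynamics would give $a=\eps S+K*a$. We therefore consider the remainder
\begin{equation}\label{defr}
r=a-K*a-\eps S.
\end{equation}
By \eqref{bound}, $|r(t)|\leq C_0(1+t)$ for all $t\geq0$, with $C_0$ independent of $\eps$. The next two lemmas bound $r$ from below and from above.

\begin{lemma}\label{lemlow}
Assume \eqref{root}. There are $\mu>0$ and $C_1\geq1$, independent of $\eps$, such that
$$\eps+\|a\|_\mu\leq C_1\|r\|_\mu.$$
\end{lemma}

\begin{lemma}\label{lemup}
Let $\mu,\sigma>0$. There are $\delta_0>0$ and $C_2\geq1$, independent of $\eps$ and $T$, such that if $|a|\leq\delta_0$ on $[0,T]$, then
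$$\|r\|_\mu\leq\sigma\big(\eps+\|a\|_\mu\big)+C_2e^{-\mu T/2}.$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\mu$ and $C_1$ from Lemma \ref{lemlow}, then $\delta_0$ and $C_2$ from Lemma \ref{lemup} with $\sigma=1/(2C_1)$. Set
$$T=\frac2\mu\log\frac{4C_1C_2}{\eps},$$
and suppose that $|a|\leq\delta_0$ on $[0,T]$. Since $\|a\|_\mu$ is finite by \eqref{bound}, the two lemmas give
$$\eps+\|a\|_\mu\leq2C_1C_2e^{-\mu T/2}=\frac\eps2,$$
which is impossible. So $|a(t)|>\delta_0$ for some $t\in[0,T]$, and the theorem follows from \eqref{sol} and \eqref{bound}.
\end{proof}

\subsection{A lower bound on the remainder: proof of Lemma \ref{lemlow}}

Since $K$ is bounded, $1-\widehat K$ is holomorphic on $\{\RE p>0\}$. By the Riemann--Lebesgue lemma, it tends to $1$ at both ends of every vertical line in this half-plane. In particular it is not identically zero, so it has at most countably many zeros. Choose $\mu\in(0,\RE\lambda)$ such that none of them has real part $\mu$. Then
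$$\nu:=\inf_{\tau\in\RR}|1-\widehat K(\mu+i\tau)|>0.$$
The Laplace transform of \eqref{defr} is
\begin{equation}\label{lap}
\big(1-\widehat K(p)\big)\,\widehat a(p)=\eps\widehat S(p)+\widehat r(p).
\end{equation}
It holds for all $\RE p>0$, because $a$, $K$ and $S$ are bounded. At $p=\lambda$ the left side vanishes, so the Cauchy--Schwarz inequality gives
$$\eps\,|\widehat S(\lambda)|=|\widehat r(\lambda)|\leq\frac{\|r\|_\mu}{\sqrt{2(\RE\lambda-\mu)}}.$$
On the line $\RE p=\mu$, Plancherel's identity applied to \eqref{lap} gives
$$\nu\|a\|_\mu\leq\eps\|S\|_\mu+\|r\|_\mu.$$
As $\widehat S(\lambda)\neq0$, these two inequalities prove the lemma, with constants depending only on $K$, $S$ and $\lambda$.\qed

\subsection{An upper bound on the remainder: proof of Lemma \ref{lemup}}

\noindent{\em Step 1. An exact equation for $a$.}
Along the flow $Z_a$, the energy $e_0$ has derivative $-aV_a\sin\Theta_a$. Hence $\frac{d}{ds}f_0(Z_a(s,t,z))=-a(s)\,q(Z_a(s,t,z))$. Integrating over $s\in[0,t]$ and using \eqref{sol}, we find
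$$f(t,z)-f_0(z)=\eps g(Z_a(0,t,z))+\int_0^ta(s)\,q(Z_a(s,t,z))\,ds.$$
Multiply by $\cos\theta$ and integrate in $z$. Since $g,q\in L^1$ and the flow preserves $dz$,
\begin{equation}\label{volt}
a(t)=\eps\int g(z)\cos\Theta_a(t,0,z)\,dz+\int_0^ta(s)\int q(z)\cos\Theta_a(t,s,z)\,dz\,ds.
\end{equation}
If $\Theta_a$ is replaced by $\Theta_0$, the right side becomes $\eps S+K*a$.

\medskip
\noindent{\em Step 2. Estimate of $r$.}
Suppose that $|a|\leq\delta_0$ on $[0,T]$. By \eqref{gron} with $b=0$ and $A=m_0$, for $0\leq s\leq t\leq T$ and all $z$,
$$|\cos\Theta_a(t,s,z)-\cos\Theta_0(t,s,z)|\leq w(t-s),\qquad w(t):=\min\big(2,\ \delta_0e^{(1+m_0)t}\big).$$
Comparing \eqref{volt} with \eqref{defr}, we obtain
$$|r|\leq\eps\|g\|_{L^1}\,w+\|q\|_{L^1}\,w*|a|\qquad\text{on }[0,T].$$
On $[T,\infty)$ we use $|r(t)|\leq C_0(1+t)\leq C_0(1+t)e^{\mu(t-T)/2}$. Young's convolution inequality, applied to $e^{-\mu t}w\in L^1(0,\infty)$ and $e^{-\mu t}|a|\in L^2(0,\infty)$, then gives
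$$\|r\|_\mu\leq\eps\|g\|_{L^1}\|w\|_\mu+\|q\|_{L^1}\,\widehat w(\mu)\,\|a\|_\mu+C_0\|1+t\|_{\mu/2}\;e^{-\mu T/2}.$$
We have $0\leq w\leq2$, and $w\to0$ pointwise as $\delta_0\to0$. By dominated convergence, $\|w\|_\mu$ and $\widehat w(\mu)$ tend to $0$. Since $w$ depends on neither $\eps$ nor $T$, it suffices to fix $\delta_0$ so small that $\|g\|_{L^1}\|w\|_\mu\leq\sigma$ and $\|q\|_{L^1}\widehat w(\mu)\leq\sigma$.\qed

\begin{remark}\label{remext}
The same proof gives three further statements.

(i) The assumption $\kappa_0>1$ served only to produce $\lambda$. Theorem \ref{thm2} holds whenever $1-\widehat K$ has a zero, real or not, in $\{\RE p>0\}$.

(ii) The perturbation can be chosen to preserve the mass. Since $m_0<\|f_0\|_{L^1}$, there is a smooth function $f_1\geq0$ of $e_0$, concentrated near $z=0$, with the same mass as $f_0$ and with $\int f_1\cos\theta\,dz>m_0$. For $g=f_1-f_0$, the function $S$ is a positive constant, so \eqref{root} holds. The datum $(1-\eps)f_0+\eps f_1$ is nonnegative and has the mass of $f_0$.

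(iii) The instability persists modulo rotations. Decrease $\delta_0$ so that $\delta_0\leq m_0$, take $\eps$ so small that $|a(0)|<\delta_0$, and let $t$ be the first time at which $|a(t)|=\delta_0$. Then $|M_{f(t)}|=m_0\pm\delta_0$, while every translate of $f_0$ in $\theta$ has a magnetization of modulus $m_0$. As $|M_h|\leq\|h\|_{L^1}$, the $L^1$ distance from $f(t)$ to each of these translates is at least $\delta_0$.
\end{remark}

\appendix
\section{Appendix. Existence of even solutions}

We justify \eqref{sol} by the classical fixed point argument for smooth interactions \cite{BH,Do}. Let $f_{\rm init}\in L^1$ be real and even, and put $A=\|f_{\rm init}\|_{L^1}$. The continuous functions $a:[0,\infty)\to\RR$ with $|m_0+a|\leq A$ form a complete metric space for the distance $\sup_{t\geq0}e^{-(2+3A)t}|a(t)-b(t)|$. The map
$$(\mathcal Ta)(t)=\int f_{\rm init}(z)\cos\Theta_a(t,0,z)\,dz-m_0$$
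sends this space into itself. By \eqref{gron}, its Lipschitz constant is at most $A/(1+2A)<1$. Let $a$ be its fixed point, and set $f(t,z)=f_{\rm init}(Z_a(0,t,z))$. Then
$$\pa_tf+v\pa_\theta f-(m_0+a(t))\sin\theta\,\pa_vf=0,$$
classically if $f_{\rm init}$ is $\mathcal C^1$, and in distributions in general. The function $f(t)$ is even, so $\mathcal Ta=a$ gives $M_{f(t)}=(m_0+a(t),0)$. Hence $\pa_\theta\phi_{f(t)}=(m_0+a(t))\sin\theta$, and $f$ solves \eqref{hmf}.

\end{document}
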